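\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\rh}{\widetilde{\Pi}}
\newcommand{\wG}{\widetilde{\Gamma}}
\newcommand{\cc}{\mathbin{\Box}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}[1]{\textup{(A$_{#1}$)}}
\newcommand{\B}[1]{\textup{(B$_{#1}$)}}
\newcommand{\T}[1]{\textup{(T$_{#1}$)}}

\title[Spherical families and group completion]{Spherical families and the group completion of an arbitrary topological monoid}
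\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramras showed that a strong form of homotopy commutativity for a topological monoid $M$ implies $\pi_k(\Omega BM)\cong[S^k,M]/\pi_0M$. We find the necessary and sufficient condition, assuming no commutativity: the formula holds in all degrees up to $n$ exactly when two Ore conditions hold for spheres of dimension at most $n$. For homotopy commutative $M$, it holds in all degrees exactly when $[S^1,M]/\pi_0M$ is a group.

For every monoid, we give an exact sequence that measures the failure of the formula in a single degree. In the homotopy commutative case we determine all sets of degrees in which failure can occur. We also answer a question of Ramras about real representation spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The components of the homotopy group completion $\Omega BM$ of a topological monoid $M$ form the universal group $\Gr(\pi_0M)$. Ramras~\cite[Theorem 1.1]{Ramras} found an analogous description of the higher homotopy groups. He showed that if $M$ is homotopy commutative, and the commuting homotopy can be made constant at any prescribed point $(x,x)$, then
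\begin{equation}\label{formula}
[S^k,M]/\pi_0M\cong\pi_k(\Omega BM)
\end{equation}
for $k>0$. The formula fails for many homotopy commutative monoids, such as those defining algebraic $K$--theory. Our main result gives the exact condition for it, among all topological monoids.

We first need some terminology. Let $[X,M]$ be the monoid of unbased homotopy classes of maps, under pointwise multiplication. A point of $M$ will also denote the corresponding constant map. The canonical map $\gamma\colon M\to\Omega BM$ gives a homomorphism from $[X,M]$ to the group $[X,\Omega BM]$, and for $k\geq0$ we define
\[
\Gamma\colon[S^k,M]\longrightarrow\pi_k(\Omega BM),\qquad
\Gamma(\phi)=\gamma(\phi)\,\gamma(\phi(1))^{-1}.
\]
Write $\phi\sim\psi$ if $\phi c\simeq\psi d$ for some $c,d\in M$. We call $M$ \emph{spherical in degree $k$} if $\Gamma$ is surjective, and $\Gamma(\phi)=\Gamma(\psi)$ holds exactly when $\phi\sim\psi$. Writing $[S^k,M]/\pi_0M$ for the set of $\sim$--classes, this is the assertion (\ref{formula}). When $k=0$ and $\pi_0M$ is commutative, it is the usual construction of $\Gr(\pi_0M)$ from pairs, so we include degree $0$.

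\begin{theorem}\label{main}
Let $M$ be any topological monoid, and let $0\leq n\leq\infty$. Then $M$ is spherical in every degree $k\leq n$ if and only if the following conditions hold for every $k\leq n$.
\begin{itemize}
\item[\A{k}] For each $\phi\colon S^k\to M$ there is $\psi\colon S^k\to M$ such that $\phi\psi$ is nullhomotopic.
\item[\B{k}] If $\phi\colon S^k\to M$ and $c\phi$ is nullhomotopic for some $c\in M$, then $\phi d$ is nullhomotopic for some $d\in M$.
\end{itemize}
In this case $\gamma$ induces an isomorphism $\Gr[X,M]\cong[X,\Omega BM]$ for every finite CW complex $X$ of dimension at most $n$.
\end{theorem}

Conditions \A{0} and \B{0} are the classical right Ore conditions on $\pi_0M$, and \A{k} is the analogue of the existence of complementary vector bundles. None of these conditions follows from the others (Example~\ref{semidirect}). In the homotopy commutative case, however, they reduce to one condition on loops. Recall that a subset of $\pi_0M$ is \emph{cofinal} if it contains a right multiple of each element.

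\begin{theorem}\label{comm}
Let $M$ be homotopy commutative. Fix any homotopy $H$ from $(m,n)\mapsto mn$ to $(m,n)\mapsto nm$, and let $\sigma_m$ be the loop $t\mapsto H(m,m,t)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The map $\Gamma\colon[S^k,M]/\pi_0M\to\pi_k(\Omega BM)$ is an isomorphism for all $k\geq0$.
\item[(b)] This map is injective for $k=1$.
\item[(c)] The monoid $[S^1,M]/\pi_0M$ is a group.
\item[(d)] For all $a\in M$ and $g,h\in\pi_1(M,a)$, there is $c\in M$ such that $gc$ and $hc$ commute in $\pi_1(M,ac)$.
\item[(e)] Each component in some cofinal set contains a point $m$ such that $\sigma_mmc=m\sigma_mc$ in $\pi_1(M,m^3c)$ for some $c\in M$.
\end{enumerate}
\end{theorem}

The most general result of Ramras~\cite[Theorem 2.6]{Ramras} concerns the map
\[
\wG\colon\rh_k(M)=\Gr[S^k,M]/\Gr(\pi_0M)\longrightarrow\pi_k(\Omega BM)
\]
induced by $\Gamma$. It says that $\wG$ is an isomorphism if the ``strongly $1$--anchored'' components and the ``strongly $k$--anchored'' components are both cofinal. Theorem~\ref{comm} removes the second hypothesis and strictly weakens the first (Remark~\ref{anchored} and Example~\ref{unanchored}).

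Our next result needs no hypothesis on $M$. Put $\pi=\Gr(\pi_0M)$. For $k\geq1$, let $C_k(M)$ be the left $\Z[\pi]$--module with generators $\{\phi\}$, for $\phi\in[S^k,M]$, and relations
\begin{equation}\label{relations}
\{\phi\cc\psi\}=\{\phi\}+\{\psi\},\qquad
\{\phi\psi\}=\{\phi\}+[\phi(1)]\{\psi\}.
\end{equation}
In the first relation $\phi(1)=\psi(1)$, and $\cc$ is the group operation in $\pi_k(M,\phi(1))$. Let $P_nM$ be the $n$th Postnikov section of $M$, which is again a monoid.

\begin{theorem}\label{exact}
For every topological monoid $M$ and every $k\geq1$, there is a natural exact sequence
\begin{multline*}
\pi_{k+1}(\Omega BM)\longrightarrow\pi_{k+1}(\Omega BP_{k-1}M)\longrightarrow C_k(M)\\
\xrightarrow{\ \{\phi\}\mapsto\Gamma(\phi)\ }\pi_k(\Omega BM)\longrightarrow\pi_k(\Omega BP_{k-1}M)\longrightarrow0.
\end{multline*}
If \A{j} and \B{j} hold for all $j<k$, then $C_k(M)\cong\pi_k(\Omega BM)$.
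\end{theorem}

This gives a necessary and sufficient condition for each form of Ramras's theorem in a single degree (Corollary~\ref{single}). We do not compute the terms involving $P_{k-1}M$ in general; for $k=2$ they include $K_2$ and $K_3$ of an arbitrary ring. We do show that, for homotopy commutative monoids, Theorem~\ref{comm} is the only implication between different degrees.

\begin{theorem}\label{realize}
For every set $D$ of positive integers there is a homotopy commutative topological monoid $M$ such that $\wG$ fails to be an isomorphism exactly in the degrees $k\in D$, and $M$ fails to be spherical exactly in the degrees $k\in D\cup\{1\}$.
\end{theorem}

Like Ramras, we use the telescope method of McDuff and Segal~\cite{MS}. Randal-Williams~\cite{RW} proved that the map from the telescope to $\Omega BM$ is acyclic for homotopy commutative $M$. Gritschacher~\cite{Grit} proved the same when $\pi_0M$ is a right denominator set in $H_*(M)$ and has a cofinal stabilization sequence. When such a sequence exists, (d)$\Rightarrow$(a) in Theorem~\ref{comm} can also be deduced from either result. For $E_\infty$--monoids, the link between (d), the cyclic permutation condition (e), and the telescope appears in Nikolaus~\cite{Nik}; see also~\cite{BEHKSY}.

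Theorem~\ref{main} is also related to the calculus of fractions. Cisinski~\cite[\S7.2]{Cis} and Carranza, Kapulkin and Lindsey~\cite{CKL} give colimit formulas for mapping spaces in localizations of $\infty$--categories, the latter under lifting conditions for cubical diagrams. What Theorem~\ref{main} adds to these works is a criterion that depends only on the discrete monoids $[S^k,M]$ and their constants, is necessary as well as sufficient, and applies in each finite range of degrees. It assumes nothing about homology or countability. Theorem~\ref{exact} is a Hurewicz argument, analogous to Waldhausen's computation of the first relative $K$--group of a map of simplicial rings~\cite{Wald}.

As an application, Section~\ref{Kdef} extends Ramras's description of deformation $K$--theory to real representations, answering~\cite[Question 6.7]{Ramras}.

\section*{Notation and conventions}

Spaces are compactly generated. For a left $M$--space $Y$, let $Y_M$ be the thick realization of $[q]\mapsto M^q\times Y$, and let $BM=\{*\}_M$. The loop $\gamma(m)$ runs along the $1$--simplex $m$. Juxtaposition of points or maps denotes the product in $M$, whose identity is $e$. We write $\overline\phi$ for the inverse of $\phi$ under $\cc$. If $\omega$ is a path ending at $\phi(1)$, then $\omega\cdot\phi$ is the transport of $\phi$ to the initial point of $\omega$. A based sphere is nullhomotopic in the based sense if it is so in the unbased sense, and we use this without comment.

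We use the following standard facts.
\begin{itemize}
\item[(S1)] If a map of semi-simplicial spaces is $(r-q)$--connected in each level $q$, its realization is $r$--connected. In particular, levelwise weak equivalences realize to weak equivalences \cite[Theorem 2.2, Lemma 2.4]{ERW}.
\item[(S2)] If each element of $M$ acts on $Y$ by a weak equivalence, then $Y\to Y_M\to BM$ is a homotopy fiber sequence \cite[Proposition 1.6]{Segal}, \cite[Theorem 2.12]{ERW}.
\item[(S3)] The map $\gamma\colon[X,M]\to[X,\Omega BM]$ is a homomorphism, and $\gamma$ induces $\Gr(\pi_0M)\cong\pi_0(\Omega BM)$ \cite[Lemma 3.3, Appendix B]{Ramras}. If $M$ is a group, $\gamma$ is a weak equivalence.
\end{itemize}

By (S1), our statements are invariant under homomorphisms that are weak equivalences, so we may replace $M$ by $|\Sing\,M|$. We set $P_nM=|\mathrm{cosk}_{n+1}\Sing\,M|$. Coskeleta preserve products, so $M\to P_nM$ is a homomorphism. It induces isomorphisms on $\pi_k$ for $k\leq n$, and the higher homotopy groups of $P_nM$ vanish. Thus it is $(n+1)$--connected, and (S1) shows that
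\begin{equation}\label{conn}
BM\longrightarrow BP_nM\quad\text{is $(n+2)$--connected.}
\end{equation}

\section{The homotopy group completion}

In this section we prove that the conditions in Theorem~\ref{main} are necessary, and we formulate the statement from which sufficiency will follow.

Since $\Omega BM$ is a group-like $H$--space, $\pi_k(\Omega BM)$ is the kernel of the homomorphism $[S^k,\Omega BM]\to\pi_0(\Omega BM)$ given by evaluation at $1\in S^k$. This is how $\Gamma(\phi)$ is to be read. The definition of $\Gamma$ gives
\begin{equation}\label{cocycle}
\Gamma(\phi\psi)=\Gamma(\phi)\,\gamma(a)\,\Gamma(\psi)\,\gamma(a)^{-1},\qquad a=\phi(1).
\end{equation}
Constants have trivial image. Hence $\Gamma(\phi c)=\Gamma(\phi)$, so that $\phi\sim\psi$ always implies $\Gamma(\phi)=\Gamma(\psi)$. Also $\Gamma(c\phi)=\gamma(c)\Gamma(\phi)\gamma(c)^{-1}$.

\begin{proposition}\label{necessary}
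If $M$ is spherical in degree $k$, then \A{k} and \B{k} hold.
\end{proposition}

\begin{proof}
If $\Gamma(\chi)=1$, then $\chi\sim e$, so $\chi d$ is nullhomotopic for some $d$. Given $\phi$, surjectivity of $\Gamma$ and (\ref{cocycle}) provide $\psi$ with $\Gamma(\phi\psi)=1$. Then some $\phi\psi d$ is nullhomotopic, which proves \A{k}. If $c\phi$ is nullhomotopic, then $\Gamma(c\phi)=1$ and hence $\Gamma(\phi)=1$. This proves \B{k}.
\end{proof}

\begin{definition}
We say that $M$ \emph{admits fractions over} a space $X$ if:
\begin{itemize}
\item[(F1)] each element of $[X,\Omega BM]$ has the form $\gamma(\phi)\gamma(c)^{-1}$ with $\phi\in[X,M]$ and $c\in M$;
\item[(F2)] whenever $\gamma(\phi)=\gamma(\psi)$ in $[X,\Omega BM]$, there is $t\in M$ with $\phi t\simeq\psi t$.
\end{itemize}
\end{definition}

\begin{lemma}\label{fractions}
If $M$ admits fractions over $X$, then $\Gr[X,M]\to[X,\Omega BM]$ is an isomorphism. If $M$ admits fractions over $S^k$ and satisfies \A{0}, then $M$ is spherical in degree $k$.
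\end{lemma}

\begin{proof}
The first map is onto by (F1). Given $\chi,\phi\in[X,M]$, write $\gamma(\chi)^{-1}\gamma(\phi)=\gamma(\psi)\gamma(d)^{-1}$. By (F2), $\phi dt\simeq\chi\psi t$ for some $t$, so $\chi^{-1}\phi=\psi d^{-1}$ in $\Gr[X,M]$. Therefore the set of elements $\phi c^{-1}$ is stable under left multiplication by every $\chi^{\pm1}$, and so it is all of $\Gr[X,M]$. If $\phi c^{-1}$ maps to $1$, then $\phi t\simeq ct$ for some $t$, and $\phi c^{-1}=1$.

For the second statement, write $x\in\pi_k(\Omega BM)$ as $\gamma(\phi)\gamma(c)^{-1}$. Evaluating at $1\in S^k$ gives $\gamma(\phi(1))=\gamma(c)$, so $x=\Gamma(\phi)$. Now suppose $\Gamma(\phi)=\Gamma(\psi)$. By \A{0} there are $c,d$ with $\phi(1)c\simeq\psi(1)d$. Then $\gamma(\phi c)=\gamma(\psi d)$, and (F2) gives $\phi\sim\psi$.
\end{proof}

We also need the Eckmann--Hilton argument; compare \cite[Lemma 2.10]{Ramras}.

\begin{lemma}\label{EH}
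Let $k\geq1$ and $\phi\in\pi_k(M,a)$.
\begin{enumerate}
\item If $\psi\in\pi_k(M,b)$, then $\phi\psi=(\phi b)\cc(a\psi)$.
\item If $h\in\pi_1(M,b)$, then $(ah)\cdot(\phi b)=\phi b$.
\item If \A{k} holds, there are $b\in M$ and $\psi\in\pi_k(M,b)$ with $\phi b=a\psi$ in $\pi_k(M,ab)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two identities are the images under multiplication of evident identities in $\pi_k(M\times M,(a,b))$. For the third, choose $\psi$ such that $\overline\phi\psi$ is nullhomotopic, and apply (1).
\end{proof}

\section{Monoids with countably many components}

Our goal here is the following special case, from which we deduce Theorem~\ref{main} in the next section.

\begin{proposition}\label{countable}
Suppose that $\pi_0M$ is countable and that \A{k} and \B{k} hold for all $k\geq0$. Then $M$ admits fractions over every finite CW complex.
\end{proposition}

We begin by choosing a stabilization sequence, in the sense of~\cite{Grit}. Given $m_1,m_2,\ldots\in M$, put $u_{i,j}=m_{i+1}\cdots m_j$, with $u_{i,i}=e$. We claim that the $m_i$ can be chosen so that
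\begin{equation}\label{cofinal}
\text{for all $i\geq0$ and $c\in M$, there are $j\geq i$ and $c'\in M$ with $cc'\simeq u_{i,j}$.}
\end{equation}
List the elements of $\N\times\pi_0M$, with repetitions allowed, as $(i_t,[c_t])$ for $t\geq0$, in such a way that $i_t\leq t$. Once $m_1,\dots,m_t$ are chosen, \A{0} provides $m_{t+1}$ and $c'$ with $u_{i_t,t}m_{t+1}\simeq c_tc'$. This proves the claim.

Let $M_\infty$ be the mapping telescope of the right multiplications
\[
M\xrightarrow{\ m_1\ }M\xrightarrow{\ m_2\ }M\longrightarrow\cdots,
\]
whose copies of $M$ are numbered from level $0$. Left multiplication makes $M_\infty$ an $M$--space.

\begin{lemma}\label{acts}
Under the hypotheses of Proposition~\ref{countable}, each $s\in M$ acts on $M_\infty$ by a weak equivalence.
\end{lemma}

\begin{proof}
First consider components. Given $a$ at level $i$, use \A{0} to write $ac\simeq sb$. With $j,c'$ as in (\ref{cofinal}), we have $au_{i,j}\simeq sbc'$. Hence $s$ is surjective on $\pi_0$. Next suppose $sa$ and $sb$ lie in the same component of $M_\infty$. Passing to a later level $i$, we may assume $sa\simeq sb$ in $M$. Then \B{0} gives $ad\simeq bd$, and (\ref{cofinal}) gives $au_{i,j}\simeq bu_{i,j}$ for some $j$. Hence $s$ is injective on $\pi_0$.

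Now let $k\geq1$. At a basepoint $a$ of level $i$, the map induced by $s$ on $\pi_k$ is the colimit over $j$ of the maps
\[
\pi_k(M,au_{i,j})\longrightarrow\pi_k(M,sau_{i,j}).
\]
In treating a given element, we may rename $a$ and $i$ so that it is represented at level $i$.

If $\phi\in\pi_k(M,a)$ and $s\phi$ is trivial, then \B{k} and (\ref{cofinal}) show that some $\phi u_{i,j}$ is trivial. This proves injectivity.

Finally, let $\phi\in\pi_k(M,sa)$. Lemma~\ref{EH}(3) gives $\psi\in\pi_k(M,b)$ with $\phi b=sa\psi$. By (\ref{cofinal}) there is a path $\omega$ from some $u_{i,j}$ to some $bb'$. The homotopy $t\mapsto\phi\,\omega(t)$ moves the basepoint along $sa\omega$, so
\[
\phi u_{i,j}=(sa\omega)\cdot(\phi bb')=(sa\omega)\cdot(sa\psi b')=sa\bigl(\omega\cdot(\psi b')\bigr).
\]
This class is in the image of $s$, which proves surjectivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{countable}]
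We use a standard strict model for $\gamma$; see~\cite{DK}. The diagonal of the free monoid resolution of $\Sing\,M$ is a levelwise free simplicial monoid $F$ with a weak equivalence $F\to\Sing\,M$. Replace $M$ by $|F|$, let $L$ be the topological group $|\Gr F|$, and let $\lambda\colon M\to L$ be the natural homomorphism. The map from a free monoid to its universal group induces a weak equivalence of classifying spaces, both being equivalent to the same wedge of circles. By (S1), $B\lambda$ is a weak equivalence. By (S3), it now suffices to prove (F1) and (F2) with $\lambda\colon M\to L$ in place of $\gamma$.

Form $M_\infty$ as above. Define $\theta\colon M_\infty\to L$ on the $i$th cylinder by
\[
\theta(m,t)=\lambda(m)\lambda(u_{0,i})^{-1}.
\]
These formulas agree at the ends of the cylinders, and $\theta$ is $M$--equivariant. By Lemma~\ref{acts} and (S2), $\theta$ and $\lambda$ give a map from the first to the second of the homotopy fiber sequences
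\[
M_\infty\longrightarrow(M_\infty)_M\longrightarrow BM,\qquad L\longrightarrow L_L\longrightarrow BL.
\]
The spaces $M_M$ and $L_L$ are contractible, by an extra degeneracy, and $(M_\infty)_M$ is a telescope of copies of $M_M$. So the maps of total spaces and of base spaces are weak equivalences, and therefore so is $\theta$.

Let $X$ be a finite complex. Each map $X\to M_\infty$ is homotopic to a map $\phi$ into some level $i$, and $\theta$ takes it to $\lambda(\phi)\lambda(u_{0,i})^{-1}$. This is (F1). If $\lambda(\phi)\simeq\lambda(\psi)$, then $\phi$ and $\psi$, placed at level $0$, are homotopic in $M_\infty$. By compactness, $\phi u_{0,i}\simeq\psi u_{0,i}$ for some $i$. This is (F2).
\end{proof}

\section{Proof of Theorem~\ref{main}}

Submonoids do not in general inherit \A{k} and \B{k}, so we need to know that enough of them do.

\begin{lemma}\label{closure}
Let $S$ be a simplicial monoid such that $|S|$ satisfies \A{k} and \B{k} for all $k$. Then each countable simplicial subset of $S$ lies in a countable simplicial submonoid $S'$ such that $|S'|$ satisfies the same conditions.
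\end{lemma}

\begin{proof}
Let $S^{(0)}$ be the simplicial submonoid generated by the subset. Suppose we have constructed a countable simplicial submonoid $S^{(i)}$. The sets $[S^k,|S^{(i)}|]$ are countable. For a representative $\phi$ of each class, choose in $|S|$ a map $\psi$ and a nullhomotopy of $\phi\psi$. If $c\phi$ is nullhomotopic in $|S|$ for some $c\in|S|$, choose also a point $d\in|S|$ and a nullhomotopy of $\phi d$. Each of these countably many choices has image in a finite subcomplex. Let $S^{(i+1)}$ be generated by $S^{(i)}$ and these subcomplexes.

Put $S'=\bigcup_iS^{(i)}$. A sphere in $|S'|$ lies in some $|S^{(i)}|$, and the data required for it by \A{k} and \B{k} lie in $|S^{(i+1)}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessary}. Assume \A{k} and \B{k} for $k\leq n$. By Lemma~\ref{fractions}, it is enough to show that $M$ admits fractions over each finite complex $X$ of dimension at most $n$.

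First let $n=\infty$, and take $M=|S|$ with $S$ a simplicial monoid. The submonoids $S'$ of Lemma~\ref{closure} form a directed system with union $S$. The CW complexes $M$ and $BM$ are the directed unions of their subcomplexes $|S'|$ and $B|S'|$. By compactness, $[X,M]$ and $[X,\Omega BM]$ are the colimits of $[X,|S'|]$ and $[X,\Omega B|S'|]$. Conditions (F1) and (F2) hold for each $|S'|$ by Proposition~\ref{countable}, and they pass to directed colimits.

Now let $n<\infty$. The maps $M\to P_nM$ and $\Omega BM\to\Omega BP_nM$ are $(n+1)$--connected, the second by (\ref{conn}). They therefore induce isomorphisms on $[X,-]$ when $\dim X\leq n$. In particular, $P_nM$ satisfies \A{k} and \B{k} for $k\leq n$. It also satisfies them for $k>n$, since then every map $S^k\to P_nM$ is nullhomotopic. By the first case $P_nM$ admits fractions over $X$, and hence so does $M$.
\end{proof}

If we ask that (\ref{formula}) respect products, the theorem says that the obvious necessary condition is sufficient.

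\begin{corollary}
The map $\Gamma$ induces isomorphisms of monoids $[S^k,M]/\pi_0M\cong\pi_k(\Omega BM)$ for all $k\leq n$ if and only if, for all $k\leq n$, the relation $\sim$ is a congruence on $[S^k,M]$ whose quotient is a group.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, the existence of inverses gives \A{k}. Since $c\sim e$, we have $c\phi\sim\phi$, which gives \B{k}. Theorem~\ref{main} now applies. Finally, $\Gamma(c\psi)=\Gamma(\psi)$, so (\ref{cocycle}) shows that $\Gamma$ is multiplicative.
\end{proof}

\section{Homotopy commutative monoids}

In this section $M$ is homotopy commutative. Then \A{0} and all the conditions \B{k} hold automatically. The quotient $[S^k,M]/\pi_0M$ is an abelian monoid, and it is a group exactly when \A{k} holds. By (\ref{cocycle}), $\Gamma$ is a homomorphism. For $k\geq1$, consider the following condition.
\begin{itemize}
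\item[\T{k}] For all $a\in M$, $g\in\pi_1(M,a)$ and $\phi\in\pi_k(M,a)$, there is $c\in M$ such that $(g\cdot\phi)c=\phi c$.
\end{itemize}
Condition \T{1} is part (d) of Theorem~\ref{comm}.

\begin{lemma}\label{AT}
For each $k\geq1$, \A{1} implies \T{k}, and \T{k} implies \A{k}.
\end{lemma}

\begin{proof}
Assume \A{1}. By Lemma~\ref{EH}(3), $gb=ah$ for some $h\in\pi_1(M,b)$. Lemma~\ref{EH}(2) then gives
\[
(g\cdot\phi)b=(gb)\cdot(\phi b)=(ah)\cdot(\phi b)=\phi b.
\]

Now assume \T{k}, and let $\phi\in\pi_k(M,a)$. The maps $a\overline\phi$ and $\overline\phi a$ are freely homotopic, so they differ by the action of $\pi_1(M,a^2)$. By \T{k}, $a\overline\phi c=\overline\phi ac$ for some $c$. By Lemma~\ref{EH}(1), $\phi\,(\overline\phi c)=(\phi ac)\cc(\overline\phi ac)$, which is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comm}]
Clearly (a) implies (b). Assume (b). Since $\pi_1(\Omega BM)$ is abelian, $\Gamma$ kills each commutator in $\pi_1(M,a)$. So each commutator becomes trivial after multiplication by a constant, which is (d). By Lemma~\ref{AT}, (d) implies \A{1}, which is (c). By the same lemma, (c) implies \A{k} for every $k\geq1$, and then Theorem~\ref{main} gives (a).

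The loops $\sigma_mm$ and $m\sigma_m$ are freely homotopic, hence conjugate in $\pi_1(M,m^3)$. Thus (d) implies (e).

Finally, assume (e), and let $g,h\in\pi_1(M,a)$. After multiplying by a constant and moving the basepoint, we may assume that $a=m$, where $\sigma=\sigma_m$ satisfies $\sigma mc=m\sigma c$. The homotopy $H(g,m,-)$ shows that $mg=\overline\sigma\cdot(gm)$. Multiplying by $mc$ and using Lemma~\ref{EH}(2), we find
\[
mgmc=(\overline\sigma mc)\cdot(gm^2c)=(m\overline\sigma c)\cdot(gm^2c)=gm^2c.
\]
By Lemma~\ref{EH}(2) again, $m(gmc)$ commutes with $hm^2c$. Hence so does $gm^2c$, which proves (d).
\end{proof}

\begin{remark}\label{anchored}
Ramras calls $m$ \emph{$1$--anchored} if some commuting homotopy on the component of $m$ has central track in $\pi_1(M,m^2)$. In that case $gm=mg$ for all $g\in\pi_1(M,m)$, so $gm$ commutes with every $hm$. Hence (d) holds as soon as the $1$--anchored components are cofinal. Since $\rh_k(M)$ is the universal group of $[S^k,M]/\pi_0M$, part (a) then shows that $\wG$ is an isomorphism in every degree. This includes \cite[Theorems 1.1 and 2.6]{Ramras}.
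\end{remark}

\section{The exact sequence}

\begin{proof}[Proof of Theorem~\ref{exact}]
Take $M=|\Sing\,M|$ and $N=P_{k-1}M$. We regard maps as inclusions by means of mapping cylinders. By (\ref{conn}), the pair $(BN,BM)$ is $(k+1)$--connected, and both spaces have fundamental group $\pi$. The desired sequence is part of the homotopy sequence of this pair, once we identify $\pi_{k+2}(BN,BM)$ with $C_k(M)$. By the relative Hurewicz theorem,
\[
\pi_{k+2}(BN,BM)\cong H_{k+2}(\widetilde{BN},\widetilde{BM}),
\]
where tildes denote universal covers.

The space $\widetilde{BM}$ is the realization of $[q]\mapsto\pi\times M^q$, with zeroth face map $(g,m_1,m_2,\dots)\mapsto(g[m_1],m_2,\dots)$, and similarly for $N$. The skeletal filtration gives a spectral sequence \cite[\S1.4]{ERW}
\[
E^1_{q,r}=\Z[\pi]\otimes H_r(N^q,M^q)\Longrightarrow H_{q+r}(\widetilde{BN},\widetilde{BM}).
\]
Here $E^1_{q,r}=0$ if $q=0$ or $r\leq k$. So the group we want is the cokernel of $d^1\colon E^1_{2,k+1}\to E^1_{1,k+1}$.

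Since $\pi_k$ and $\pi_{k+1}$ of $N^q$ vanish, the boundary map identifies $\pi_{k+1}(N^q,M^q)$ with $\pi_k(M^q)$ at every basepoint. Apply the relative Hurewicz theorem \cite[Theorem 4.37]{Hatcher} to each component. It shows that $H_{k+1}(N^q,M^q)$ is the direct sum, over components, of the groups $\pi_k(M^q)$ with the action of $\pi_1$ factored out. Equivalently, it is the abelian group generated by $[S^k,M^q]$, with relations $\alpha\cc\beta=\alpha+\beta$. This description is natural for the face maps, so
\[
d^1\bigl(g\otimes(\phi,\psi)\bigr)=g[\phi(1)]\otimes\psi-g\otimes\phi\psi+g\otimes\phi .
\]
The cokernel therefore has exactly the presentation (\ref{relations}).

To compute the boundary map, extend $\phi\colon S^k\to M$ to $\Phi\colon D^{k+1}\to N$. The generator $\{\phi\}$ is represented by the map $D^{k+1}\times I\to\widetilde{BN}$ that runs along the $1$--simplices $(1,\Phi(z))$. Its boundary is the sphere in $\widetilde{BM}$ swept out by the lifts of the loops $\gamma(\phi(z))$ that start at the base vertex. Following each lift by the reverse of the one for $z=1$ turns this into a family of loops. Thus the boundary corresponds to $\Gamma(\phi)$, up to a sign depending only on $k$, which we absorb into the identification.

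For the last statement, suppose \A{j} and \B{j} hold for $j<k$. Then $N$ satisfies these conditions for all $j$, so it is spherical in every degree by Theorem~\ref{main}. For $j\geq k$ every map $S^j\to N$ is nullhomotopic, so $\pi_j(\Omega BN)=0$. Exactness gives the result.
\end{proof}

\begin{corollary}\label{single}
Let $M$ be homotopy commutative and let $k\geq1$. The cokernel of $\wG\colon\rh_k(M)\to\pi_k(\Omega BM)$ is $\pi_k(\Omega BP_{k-1}M)$. The map $\wG$ is injective if and only if both of the following hold:
\begin{enumerate}
\item $[\phi\cc\psi]=[\phi]+[\psi]$ in $\rh_k(M)$ whenever $\phi(1)=\psi(1)$;
\item the map $\pi_{k+1}(\Omega BM)\to\pi_{k+1}(\Omega BP_{k-1}M)$ is onto.
\end{enumerate}
Moreover, $M$ is spherical in degree $k$ if and only if $\wG$ is bijective and \A{k} holds.
\end{corollary}

\begin{proof}
The first relation in (\ref{relations}) gives $\{c\}=0$ for constants. The second then gives $[c]\{\psi\}=\{c\psi\}=\{\psi c\}=\{\psi\}$, so $\pi$ acts trivially on $C_k(M)$. Thus $C_k(M)$ is the quotient of $\rh_k(M)$ by the relations in (1), and the claims about $\wG$ follow from Theorem~\ref{exact}. Finally, \A{k} is necessary for sphericity, and when it holds $[S^k,M]/\pi_0M$ is a group and so equals $\rh_k(M)$.
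\end{proof}

\section{Examples}

\subsection{Noncommutative monoids}

\begin{example}\label{semidirect}
Fix $k\geq0$ and an endomorphism $f$ of an abelian group $V$. Model $K(V,k)$ functorially by a topological abelian group, and let $M=K(V,k)\times\N$, with
\[
(x,m)(y,n)=(x+f^m(y),\,m+n).
\]
The conditions \A{j} and \B{j} hold trivially for $j\neq k$. From the product formula, \A{k} holds exactly when $f$ is surjective, and \B{k} holds exactly when $f$ is injective. Taking $f=2$ on $\Z$ or on $\Q/\Z$, we see that any one of the conditions in Theorem~\ref{main} can fail while all the others hold.
\end{example}

\begin{example}
Let $M$ be the monoid of based maps $S^d\to S^d$ of positive degree, under composition, with $d\geq2$. Here $\pi_0M$ is commutative. For $k\geq1$, we have $[S^k,M]=\pi_{d+k}(S^d)\times\Z_{>0}$, with
\[
(\alpha,q)(\beta,r)=(r\alpha+q_*\beta,\,qr),
\]
where $q_*$ is induced by a map of degree $q$. The kernel and cokernel of $q_*$ are finite, which gives \B{k} and \A{k}. Theorem~\ref{main} yields $\pi_k(\Omega BM)\cong\pi_{d+k}(S^d)\otimes\Q$. For $d$ even, $q_*$ is multiplication by $q^2$ on $\pi_{2d-1}(S^d)\otimes\Q$, so $M$ is not homotopy commutative.
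\end{example}

\subsection{Borel constructions}\label{Borel}

Suppose that groups $G_n$ act on spaces $Y_n$, with $G_0$ and $Y_0$ trivial, and that there are compatible associative and unital sums $G_a\times G_b\to G_{a+b}$ and $Y_a\times Y_b\to Y_{a+b}$. Let $(Y_n)_{hG_n}$ be the thin realization of the nerve of the action groupoid. Then $\coprod_n(Y_n)_{hG_n}$ is a topological monoid. In our examples, block transpositions $t_{a,b}\in G_{a+b}$ define a natural isomorphism between the sum and its opposite, and hence a commuting homotopy. For $y\in Y_n$, the loop $\sigma_y$ is the one defined by the element $t_{n,n}$ of the stabilizer of $y\oplus y$.

\begin{example}\label{unanchored}
Take each $Y_n$ to be a point, and let $G_n$ be the product of copies of $\Sigma_n$ indexed by the integers $j$ with $n/2\leq j\leq n$. Define $(g\oplus h)_j=g_j\oplus h_j$, reading missing coordinates as identities. Stabilization $G_n\to G_N$ is trivial for $N>2n$, so condition (d) of Theorem~\ref{comm} holds. But if $g\in G_n$ has $g_n\neq1$, then $g\oplus1\neq1\oplus g$ in $G_{2n}$. By Remark~\ref{anchored}, no component with $n\geq2$ is $1$--anchored. So the hypotheses in~\cite{Ramras} are not necessary, even for homotopy commutative monoids.
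\end{example}

The next proof combines two familiar devices: the Eilenberg swindle (compare~\cite{Wagoner}), and the fact that central elements act trivially on group homology.

\begin{proof}[Proof of Theorem~\ref{realize}]
Let $W$ be a $\Q$--vector space of countably infinite dimension. Put $W_n=W^{\oplus n}$ and $V_n=W_n\otimes W_n$, and let $G_n=\GL(W_n)$ with the discrete topology. Let $Y_n$ be the realization of the simplicial vector space $\bigoplus_{k\in D}K(V_n,k)$. The inclusions $V_a\oplus V_b\to V_{a+b}$ define sums as above. We obtain a homotopy commutative monoid $M=\coprod_nM_n$, where $M_n=(Y_n)_{hG_n}$.

We first show that $\pi_k(\Omega BM)=0$ for $k\geq1$. The integral homology of $Y_n$ is rational in positive degrees, and $H_*(Y_n;\Q)$ is the free graded commutative algebra on one copy of $V_n$ in each degree $k\in D$. The central element $2\in G_n$ acts on words of length $j$ by $4^j$, and it acts as the identity on group homology. Hence $H_*(G_n;H_q(Y_n))=0$ for $q>0$. By the Serre spectral sequence, the zero section $\iota\colon BG_n\to M_n$ is a homology isomorphism.

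For $n\geq1$, identify $W_n$ with $W_n^{\oplus\N}\oplus W$, and define $\tau\colon G_n\to G_n$ by $\tau(g)=g^{\oplus\N}\oplus1$. The homomorphisms $G_n\to G_{2n}$ given by
\begin{equation}\label{swindle}
g\longmapsto g\oplus\tau(g)\qquad\text{and}\qquad g\longmapsto1\oplus\tau(g)
\end{equation}
are conjugate. Indeed, each representation is the sum of countably infinitely many copies of $W_n$ and a trivial representation of countably infinite dimension. Cancelling the class of $\tau$ in the group $[BG_n,\Omega BM]$ shows that $\gamma\circ\iota$ is nullhomotopic. So $\gamma$ vanishes on homology in positive degrees. The group completion theorem~\cite{MS} says that $\gamma$ induces $H_*(M)[(\pi_0M)^{-1}]\cong H_*(\Omega BM)$ for homotopy commutative $M$. Thus the components of $\Omega BM$ are acyclic. Being simple, they are weakly contractible.

It remains to decide when $\rh_k(M)$ and $[S^k,M]/\pi_0M$ vanish. Both are nonzero if there is a nonzero homomorphism $[S^k,M]\to\N$ that kills the constants.

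Let $k\geq2$. If $k\notin D$, then $\pi_k(M_n)=0$ and both vanish. If $k\in D$, then $[S^k,M_n]=V_n/G_n$, and the rank of a tensor is such a homomorphism.

Let $k=1$. The groups $G_n$ are nonabelian for $n\geq1$ and stabilization is injective, so condition (d) of Theorem~\ref{comm} fails. Hence (b) fails, and $M$ is not spherical in degree $1$. If $1\notin D$, then $\pi_1(M_n)=G_n$, and (\ref{swindle}) shows that $\rh_1(M)=0$. If $1\in D$, then $\pi_1(M_n)=V_n\rtimes G_n$. Assign to $(v,g)$ the rank of the image of $v$ in $Z\otimes Z$, where $Z=W_n/(g-1)W_n$. Conjugation by $w\in V_n$ changes $v$ by $w-gw$, whose image is zero, and conjugation by $G_n$ preserves the rank. This rank is additive under block sum, so it is a homomorphism of the required kind, and $\rh_1(M)\neq0$.
\end{proof}

\subsection{Deformation $K$--theory}\label{Kdef}

Let $G_n$ be one of the families $\mathrm{O}(n)$, $\GL(n,\mathbb R)$, $\mathrm{U}(n)$ or $\GL(n,\mathbb C)$, and let $\Lambda$ be a discrete group. Block sum gives monoids and homomorphisms
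\[
R=\coprod_n\Hom(\Lambda,G_n)\longrightarrow R_h=\coprod_n\Hom(\Lambda,G_n)_{hG_n}\longrightarrow R_1=\coprod_nBG_n .
\]
The groups $\pi_k(\Omega BR_h)$ are the deformation $K$--groups of $\Lambda$. The groups $\pi_k(\Omega BR_1)$ are $KO^{-k}(*)$ in the real cases and $K^{-k}(*)$ in the complex cases. The following result is \cite[Theorem 6.5]{Ramras} for $\mathrm U(n)$, and for $\GL(n,\mathbb C)$ with $\Lambda$ finitely generated. The real cases answer \cite[Question 6.7]{Ramras}.

\begin{theorem}
For each of the four families and every discrete group $\Lambda$, there are natural isomorphisms $\pi_0(\Omega BR_h)\cong\Gr(\pi_0R)$ and
\[
\pi_k(\Omega BR_h)\cong\bigl([S^k,R]/\pi_0R\bigr)\oplus\pi_k(\Omega BR_1)\qquad(k\geq1).
\]
\end{theorem}

\begin{proof}
The monoid $R_h$ is homotopy commutative by Section~\ref{Borel}. Each of its components contains a representation $\rho$, of dimension $n$ say. The loops $\sigma_\rho\rho$ and $\rho\sigma_\rho$ come from two transpositions in the subgroup $\mathrm O(3)\otimes I_n$ of the stabilizer of $\rho^{\oplus3}$. These lie in the same component of $\mathrm O(3)$, so condition (e) of Theorem~\ref{comm} holds for $R_h$. Taking $\Lambda$ trivial, it holds for $R_1$.

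The matrix $t_{a,b}\bigl((-1)^bI_a\oplus I_b\bigr)$ conjugates $\rho\oplus\rho'$ to $\rho'\oplus\rho$ and lies in the connected group $\mathrm{SO}(a+b)$. So $R$ is homotopy commutative. Conjugation by a path of rotations in $\mathrm{SO}(2)\otimes I_n$ fixes $\rho\oplus\rho$ and interchanges the two summands. Thus $g\oplus\rho=\rho\oplus g$ for $g\in\pi_1(R,\rho)$, and condition (d) holds for $R$ as in Remark~\ref{anchored}.

By Theorem~\ref{comm}, for $k\geq1$ it suffices to show that the sequence of abelian groups
\[
0\longrightarrow[S^k,R]/\pi_0R\longrightarrow[S^k,R_h]/\pi_0R_h\longrightarrow[S^k,R_1]/\pi_0R_1\longrightarrow0
\]
is naturally split exact. The trivial representations split the right-hand map, and the composite is zero. Consider a class in the kernel of the right-hand map. After we add a trivial representation, its projection to some $BG_n$ is nullhomotopic, so it deforms into the fiber $\Hom(\Lambda,G_n)$. This gives exactness in the middle.

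Now let $\phi\in\pi_k(\Hom(\Lambda,G_n),\rho)$ represent a class in the kernel of the left-hand map. Since $\pi_0R\to\pi_0R_h$ is onto, we may add a representation and assume that $\phi$ is nullhomotopic in $R_h$. The homotopy sequence of the fibration over $BG_n$ then gives $x\colon S^k\to G_n$ with $\phi\simeq x\rho x^{-1}$. Rotation gives a homotopy $x\oplus I_n\simeq I_n\oplus x$, and $I_n\oplus x$ centralizes the sum of $\rho$ and the trivial $n$--dimensional representation. So $\phi\oplus I_n$ is nullhomotopic, and the left-hand map is injective.

The same argument, with $x$ a single element of $G_n$, shows that two representations in the same component of $R_h$ lie in the same component of $R$ after adding $I_n$. Hence $\Gr(\pi_0R)\cong\Gr(\pi_0R_h)$, which is the statement in degree $0$.
\end{proof}

\end{document}
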